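# Global existence and scattering for strongly coupled quasilinear wave–Klein–Gordon systems in two dimensions with weakly decaying data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ifrim and Stingo proved almost global existence for two-dimensional quasilinear wave–Klein–Gordon systems with null-form coupling, for small data with weights of order $|x|^2$. We prove global existence and linear scattering for the same systems. The data are small and sufficiently smooth, and carry only a weight $\langle x\rangle^\alpha$ at the energy level, for any $\alpha>1/2$.

## 1. The result

Let $\Box=\partial_t^2-\Delta$ on $\mathbb R^{1+2}$ and $\partial=(\partial_t,\nabla)$. The letter $Q$ denotes a real linear combination of the null forms
$$Q_0(w,\psi)=\partial_tw\,\partial_t\psi-\nabla w\cdot\nabla\psi,\qquad Q_{\beta\gamma}(w,\psi)=\partial_\beta w\,\partial_\gamma\psi-\partial_\gamma w\,\partial_\beta\psi .$$
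For arbitrary such forms $Q_i^\gamma$, put $N_i(w,\partial\psi)=\sum_{\gamma=0}^2Q_i^\gamma(w,\partial_\gamma\psi)$. We consider real solutions of
$$\Box u=N_1(v,\partial v)+N_2(u,\partial v),\qquad (\Box+1)v=N_1(v,\partial u)+N_2(u,\partial u).\tag{1.1}$$
Write $\|(u,v)[t]\|_{\mathcal H^n}=\|(\partial u,\partial v,v)(t)\|_{H^n}$.

**Previous results.**

- Ifrim and Stingo [IS] proved existence for (1.1) up to time $e^{c/\varepsilon}$, using two vector fields, that is, weights up to $x^2\partial^2$. They announced a global version for a sequel. I am not aware that it has appeared.
- Stingo [S] proved global existence for the model $N_1(w,\partial\psi)=Q_0(w,\partial_1\psi)$, $N_2=0$, for very smooth data with weights of order at least two.
- Zhang [Z] proved global existence and scattering for the general system (1.1), for compactly supported data in $\mathcal H^N$, $N\ge14$.

Global results without compact support are known for related semilinear systems [D, DMY, C]. For a single quasilinear Klein–Gordon equation any positive weight suffices [HY], but that equation has no slowly decaying wave component.

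**Theorem.** *Let $\alpha>1/2$ and $\eta=\min\{\frac12(\alpha-\frac12),\frac1{100}\}$. There is $N_0(\alpha)$ such that for each integer $N\ge N_0$ there is $\varepsilon_0>0$ with the following property. If*
$$\|(u,v)[0]\|_{\mathcal H^N}+\|\langle x\rangle^\alpha(\partial u,\partial v,v)(0)\|_{L^2}\le\varepsilon\le\varepsilon_0,\tag{1.2}$$
*then (1.1) has a unique global solution in $C([0,\infty);\mathcal H^N)$. It satisfies*
$$\|(u,v)[t]\|_{\mathcal H^N}\lesssim\varepsilon\langle t\rangle^{C\varepsilon},\qquad \|(u,v)[t]\|_{\mathcal H^{N-1}}\lesssim\varepsilon,$$
$$\|\partial u(t)\|_\infty\lesssim\varepsilon\langle t\rangle^{-1/2},\qquad\|(v,\partial v)(t)\|_\infty\lesssim\varepsilon\langle t\rangle^{-1/2-\eta}.$$
*There is a solution of the linear system whose difference from $(u,v)$ tends to zero in $\mathcal H^{N-1}$, and is $O(\varepsilon^2t^{-1/2})$ in $\mathcal H^0$ for $t\ge1$.*

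**What is new.** To my knowledge this is the first global result for the general system (1.1) without compact support, even for Schwartz data. It also lowers the order of the weight from $2$ to any $\alpha>1/2$. For $\alpha<1$ not even one Lorentz vector field of the solution need have finite energy, and the $t^{-1}$ Klein–Gordon decay used in [IS, S, Z] fails already for free solutions.

**What is not claimed.** The number $N_0$ is large, whereas [IS] needs only $N=16$. The weights in [IS] fall on derivatives of the data, so they allow some very low frequency tails that (1.2) excludes. I do not prove that the exponent $1/2$ is optimal.

**Method.** We commute no vector fields with (1.1). The energy estimate uses bilinear $L^2$ bounds instead. A wave coefficient is paired with the energy flux through all translated light cones. A Klein–Gordon coefficient is paired with a momentum flux through timelike surfaces built from its own energy density. Both bounds gain $t^{-1/2}$ when $\alpha>1/2$. The weight is then recovered from the rate of scattering.

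The cone multiplier is Alinhac's ghost weight [A], used on dyadic time intervals as in [IS]. Bilinear estimates from fluxes go back to [KRT, PV]. We also use Shatah's normal forms [Sh], the transfer principle familiar from $X^{s,b}$ spaces, and the division into energy and profile estimates as in [IP].

## 2. Preliminaries

Set
$$a=\tfrac12+\eta,\qquad b=\tfrac12+2\eta\le\alpha,\qquad p=\eta/30 .$$
We choose a large absolute integer $m$, then a small $\delta>0$, then $N$, then $\varepsilon$. In Sections 3 and 4, exponents denoted $C$ are absolute and independent of $m$. Implicit constants never depend on times, frequencies or $\varepsilon$.

Throughout, $T\ge1$ is dyadic, $I=[T,T']\subset[T,2T]$, and $\|\cdot\|_{q,r}$ is the norm of $L^q_t(I;L^r_x)$. We write
$$\|f\|_{H^k_s}=\|\langle x\rangle^s\nabla^{\le k}f\|_2,\qquad L^2_s=H^0_s,\qquad \varrho=\langle x/T\rangle^b,\qquad \tau_y\psi=\psi(\cdot-y).$$
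Fix a smooth radial $\chi$, equal to $1$ on the unit ball and supported in the ball of radius $2$. Put $P_{\le r}=\chi(D/r)$, $P_1=P_{\le1}$, $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$ for dyadic $\lambda\ge2$, and $\psi_\lambda=P_\lambda\psi$.

We use two known facts.

1. The weights $\langle x\rangle^{2a}$, $\langle x\rangle^{2b}$, $\varrho^{\pm2}$ lie in $A_2$, uniformly in $T$. So smooth Mikhlin multipliers are bounded on the corresponding $L^2$ spaces [St, Ch. V].
2. By [IS, Theorem 1], (1.1) is locally well posed in $\mathcal H^n$, $n\ge4$, when $\|\partial(u,v)\|_\infty$ is small. The solution continues while this norm stays small and $\int\|\partial^2(u,v)\|_\infty dt$ stays finite, with $\mathcal H^n$ growth at most exponential in that integral.

**Reformulation.** Let $\phi=(u,v)$, $M=\mathrm{diag}(0,1)$ and $L=\Box+M$. Let $\sigma$ be the matrix exchanging the two components, which we label by superscripts $u,v$. Define
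$$\mathcal N(h,W)=\sigma\big(N_2(h^u,\partial W)+N_1(h^v,\partial W)\big)=H^{\beta\gamma}[h]\,\sigma\partial_\beta\partial_\gamma W,$$
with $H$ symmetric and linear in $\partial h$. Then (1.1) reads $L\phi=F:=\mathcal N(\phi,\phi)$.

Put $\Lambda=\mathrm{diag}(|D|,\langle D\rangle)$ and $\Psi=(U,V)=(\partial_t+i\Lambda)\phi$. Then
$$(\partial_t-i\Lambda)\Psi=F,\qquad\partial_t\phi=\operatorname{Re}\Psi,\qquad\nabla\phi=\operatorname{Re}(D\Lambda^{-1}\Psi),\qquad v=\langle D\rangle^{-1}\operatorname{Im}V .$$
The *profile* is $\Theta=(f,g)=e^{-it\Lambda}\Psi$. Constant profiles correspond to real free solutions.

Replacing $\partial_t^2W$ by $(\Delta-M)W$ in $\mathcal N$ gives a real-bilinear form $G=G_1+G_2$ in the half-wave variables at a fixed time, where $G_i$ comes from $N_i$. Thus
$$F=G(\Psi,\Psi)+H^{00}[\phi]\,\sigma F.\tag{2.1}$$

We will use the identities (summed over $k=1,2$)
$$\begin{aligned}Q_0(w,\partial_t\psi)&=Q_{0k}(w,\partial_k\psi)+\partial_tw\,\Box\psi,\\ Q_{0j}(w,\partial_t\psi)&=Q_0(w,\partial_j\psi)+Q_{kj}(w,\partial_k\psi)-\partial_jw\,\Box\psi,\\ Q_{12}(w,\partial_t\psi)&=Q_{02}(w,\partial_1\psi)-Q_{01}(w,\partial_2\psi).\end{aligned}\tag{2.2}$$
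For $|\xi|,|\zeta|\lesssim K$ with $K\ge1$, the mean value theorem and the triangle inequality give
$$\big|\langle\xi+\zeta\rangle-\langle\xi\rangle\pm|\zeta|\big|\gtrsim K^{-2}|\zeta|,\qquad\langle\xi+\zeta\rangle+\langle\xi\rangle\pm|\zeta|\gtrsim K^{-1}.\tag{2.3}$$

**Superpositions.** For a Hilbert space $\mathcal X$, let $\|\Theta\|_{S(\mathcal X)}$ be the infimum of $\int\|\Theta_\theta\|_{\mathcal X}d\theta$ over all representations
$$\Theta(t)=\int c(t,\theta)\Theta_\theta\,d\theta\quad(t\in I),\qquad c\text{ real},\ |c|\le1,$$
on arbitrary $\sigma$-finite measure spaces. Then
$$\sup_I\|\Theta\|_{\mathcal X}\le\|\Theta\|_{S(\mathcal X)}\le\|\Theta(T)\|_{\mathcal X}+\|\partial_t\Theta\|_{L^1\mathcal X}.\tag{2.4}$$
Suppose an expression is real-linear or real-bilinear in $e^{it\Lambda}\Theta(t)$ at each time. Its absolute value is then at most the integral of the absolute values of the same expression on free solutions. So space-time norm bounds for free solutions *transfer* to $S$.

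We also have
$$\Big\|\int_T^tk\,ds\Big\|_{S(\mathcal X)}\lesssim\log(2+T)\sup_{\theta\in\mathbb R}\Big\|\int_Ie^{-i\theta s}k\,ds\Big\|_{\mathcal X}+T^{-2}\|k\|_{L^2\mathcal X}.\tag{2.5}$$
Indeed, $\int_T^tk=\frac1{2\pi}\int\frac{e^{i\theta t}-e^{i\theta T}}{i\theta}\widehat{1_Ik}(\theta)d\theta$, and the fraction is at most $\min(T,2/|\theta|)$ in modulus. Split it into real and imaginary parts. Use the supremum for $|\theta|\le T^4$, and Cauchy–Schwarz and Plancherel for $|\theta|>T^4$.

## 3. Fluxes and bilinear estimates

### 3.1 Flux through cones

For $y\in\mathbb R^2$ let
$$\omega=\frac{x-y}{|x-y|},\qquad\ell=(1,-\omega),\qquad\mathcal T_y=\nabla+\omega\partial_t,\qquad\kappa_y=\langle t-|x-y|\rangle^{-3/2}.$$
Then $\partial\psi=\ell\,\partial_t\psi+(0,\mathcal T_y\psi)$, and the symbol of each $Q$ vanishes on $(\ell,\ell)$. Define
$$[\![\psi]\!]=\sup_y\|\kappa_y^{1/2}\psi\|_{2,2},\qquad[\![\varrho^k\mathcal T\psi]\!]=\sup_y\|\kappa_y^{1/2}\varrho^k\mathcal T_y\psi\|_{2,2}.$$
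For a weight $A(t,x)$, with $\mathsf e=\frac12(|\partial W|^2+|MW|^2)$,
$$\iint A\,\partial_tW\cdot LW=\Big[\int A\mathsf e\,dx\Big]+\iint\big(-\mathsf e\,\partial_tA+\partial_jA\,\partial_tW\cdot\partial_jW\big).\tag{3.1}$$
For $A_y=\int_{t-|x-y|}^\infty\langle s\rangle^{-3/2}ds$, the last integrand equals $\frac12\kappa_y(|\mathcal T_yW|^2+|MW|^2)$.

Use the weights $\varrho^{2k}$ and $A_y\varrho^{2k}$, the bound $|\nabla\varrho|\lesssim\varrho/T$, and Gronwall's inequality. If $LW=0$ and $k\in\{0,\pm1\}$, this gives
$$\|\varrho^k(\partial W,MW)\|_{\infty,2}+[\![\varrho^k\mathcal TW]\!]+[\![\varrho^kMW]\!]\lesssim\|\varrho^k(\partial W,MW)(0)\|_2.\tag{3.2}$$
The same argument shows that $e^{it\Lambda}$ is uniformly bounded on $L^2(\varrho^{2k}dx)$ for $|t|\le2T$.

### 3.2 Flux through timelike surfaces

Let $c_0>0$ be a small absolute constant, fixed in Lemma 2. For $\mu\ge1$, let $\mathcal A_\mu$ consist of the Lipschitz functions $A:I\times\mathbb R\to[0,1]$ with
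$$|\partial_tA|\le(1-c_0\mu^{-2})\partial_sA .$$
For a unit vector $e$ put
$$[\![\psi]\!]_{\mu,e}^2=\sup_{A\in\mathcal A_\mu}\iint\partial_sA(t,x\cdot e)|\psi|^2dx\,dt.$$
This seminorm is invariant under spatial translations, so convolution with an integrable kernel is bounded on it. If $\psi$ has frequencies $\lesssim\lambda$, Bernstein's inequality in the direction $e$ gives
$$[\![\psi]\!]_{\mu,e}\lesssim(\lambda T)^{1/2}\|\psi\|_{\infty,2}.\tag{3.3}$$

In coordinates with $e=(1,0)$ we have
$$\partial_1W\cdot LW=\partial_t(\partial_1W\cdot\partial_tW)-\partial_2(\partial_1W\cdot\partial_2W)-\tfrac12\partial_1\big(|\partial_tW|^2+|\partial_1W|^2-|\partial_2W|^2-|MW|^2\big).$$
Multiplying by $A\in\mathcal A_\mu$ and integrating gives
$$c_0\mu^{-2}[\![(\partial_tW,\partial_1W)]\!]_{\mu,e}^2\le[\![(\partial_2W,MW)]\!]_{\mu,e}^2+2\|\partial W\|_{\infty,2}^2+2\sup_A\Big|\iint A\,\partial_1W\cdot LW\Big|.\tag{3.4}$$

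Let $\Pi_{\mu,e}$ have symbol $\chi(\mu\xi_2/(c_1\xi_1))$ in these coordinates, with $c_1\ll c_0$. An angular partition of unity gives $1=\sum_e\vartheta_e(D)\Pi_{\mu,e}$ with $O(\mu)$ terms. When localized to $|\xi|\sim\lambda$, the operators $\vartheta_e(D)$ and $\Pi_{\mu,e}$ have kernels $k$ with $\|k\|_1\lesssim1$ and $\||x|k\|_1\lesssim\mu/\lambda$.

For free waves,
$$[\![\Pi_{\mu,e}e^{it|D|}f]\!]_{\mu,e}\lesssim\mu\|f\|_2.\tag{3.5}$$
To prove this, assume by density that $\hat f$ has compact support away from $0$. Take the complex free wave with $\partial_tW=\Pi_{\mu,e}e^{it|D|}f$, and Fourier transform in $x_2$. For each $\xi_2\neq0$, the one-dimensional version of (3.4) holds, with no mass term and no source.

On the Fourier support, $\xi_2/\xi_1=(\xi_2/\xi_1)\chi(\mu\xi_2/(2c_1\xi_1))$. By scaling, this multiplier in $\xi_1$ has a kernel of $L^1$ norm $\lesssim c_1/\mu$. Hence the $\partial_2W$ term is absorbed on the left. Integrating in $\xi_2$ proves (3.5).

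### 3.3 A free wave as coefficient

**Lemma 1.** *Let $w$ be the real free wave with profile $f$, let $U=e^{it|D|}f$, and put $f^\sharp=|\langle D\rangle^2f|$. On $I$,*
$$|Q(w,\psi)|\lesssim\int\Big(T^{-1/2}\kappa_y|\mathcal T_y\psi|+\min\big\{T^{-3/2},T^{-1}\langle t-|x-y|\rangle^{-1}\big\}|\partial\psi|\Big)f^\sharp(y)\,dy.\tag{3.6}$$
*If $\|f\|_{H^2_a}\le1$ and $k\in\{0,1\}$, then*
$$\|U\|_{\infty,\infty}\lesssim T^{-1/2},\qquad\|U\psi\|_{2,2}\lesssim T^{-1/2}[\![\psi]\!],$$
$$\|\varrho^kQ(w,\psi)\|_{2,2}\lesssim T^{-1/2}\big([\![\varrho^k\mathcal T\psi]\!]+\|\varrho^k\partial\psi\|_{\infty,2}\big).$$

*Proof.* Let $K_0,K_j$ be the kernels of $\langle D\rangle^{-2}e^{it|D|}$ and $D_j|D|^{-1}\langle D\rangle^{-2}e^{it|D|}$, and let $r=|x|$. In polar coordinates, $K_0$ involves the Bessel function $J_0(r|\xi|)$, while $K_j+\frac{x_j}rK_0$ involves $(J_0+iJ_1)(r|\xi|)$. The amplitude of $e^{-is}$ is a symbol of order $-1/2$ in $J_0(s)$, and of order $-3/2$ in $(J_0+iJ_1)(s)$.

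Integrate by parts in $|\xi|$. The parts at frequency $\lambda\in2^{\mathbb Z}$ are bounded by
$$\langle\lambda\rangle^{-2}\lambda^2\langle\lambda(t+r)\rangle^{-q}\langle\lambda(t-r)\rangle^{-4},$$
with $q=1/2$ and $q=3/2$ respectively. Summing,
$$|K_0|\lesssim(t+r)^{-1/2}\langle t-r\rangle^{-3/2},\qquad|K_j+\tfrac{x_j}rK_0|\lesssim(t+r)^{-3/2}\langle t-r\rangle^{-1/2}.$$
Thus the vector kernel of $\partial w$ is $\ell K_0$ up to the second expression. This gives (3.6), and also $|U|\lesssim T^{-1/2}\int\kappa_yf^\sharp dy$.

Any circle has length $O(R)$ inside a ball of radius $R$. Since $2a>1$, the integrals of $\langle y\rangle^{-2a}$ over all circles are therefore uniformly bounded. Hence $\int\kappa_y\langle y\rangle^{-2a}dy\lesssim1$, and Cauchy–Schwarz gives
$$\Big(\int\kappa_y|\mathcal T_y\psi|f^\sharp dy\Big)^2\lesssim\int\kappa_y|\mathcal T_y\psi|^2\langle y\rangle^{2a}(f^\sharp)^2dy.$$
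The same holds with $\psi$ or $1$ in place of $\mathcal T_y\psi$. Likewise, the second term of (3.6) is $O(T^{-1}|\partial\psi|)$. Integration proves the lemma. ∎

The same dyadic sum without $\langle\lambda\rangle^{-2}$ shows that, off the cone, the kernel of $e^{it|D|}$ is
$$O\big(t^{-1/2}|t-r|^{-3/2}\big).\tag{3.7}$$

### 3.4 A free Klein–Gordon wave as coefficient

The standard dispersive estimate bounds the kernel of $e^{it\langle D\rangle}P_{\le16\mu}$ by $O(\mu^C/T)$ on $I$. By nonstationary phase, for a small absolute $c_2$ this kernel is
$$O\big(\mu^C(T+|x|)^{-4}\big)\quad\text{when }|x|\ge t-3c_2T\mu^{-2}.\tag{3.8}$$

**Lemma 2.** *Let $g$ have frequencies $|\xi|\le2\mu$, and let $V=e^{it\langle D\rangle}g$. Then*

1. $\|\varrho V\|_{\infty,6}\lesssim\mu^CT^{-b}\|g\|_{L^2_b}$ *and* $\|V\|_{\infty,\infty}\lesssim\mu^CT^{-a}\|g\|_{L^2_a}$;
2. $\|V\psi\|_{2,2}\lesssim\mu^CT^{-1/2}\|g\|_{L^2_a}[\![\psi]\!]_{\mu,e}$ *for every $e$;*
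3. $\|Ve^{it|D|}f\|_{2,2}\lesssim\mu^CT^{-1/2}\|g\|_{L^2_a}\|f\|_2$.

*Proof.* (1) Write $g=P_{\le16\mu}(1_{|x|\le T}g+1_{|x|>T}g)$. For the outer part use the weighted or unweighted $L^2$ bound and Bernstein's inequality. For the inner part use the dispersive estimates $L^{6/5}\to L^6$ and $L^1\to L^\infty$, together with
$$\|1_{|x|\le T}g\|_{6/5}\lesssim T^{2/3-b}\|g\|_{L^2_b},\qquad\|1_{|x|\le T}g\|_1\lesssim T^{1-a}\|g\|_{L^2_a}.$$
On $|x|\ge4T$ use (3.8) to handle the weight.

(2) Choose a Schwartz function $\varphi$ with $\varphi(0)=1$ and Fourier support in the unit ball. Put $\varphi^R=\varphi(x/R)$ for dyadic $R\ge1$, and $\varphi^{1/2}=0$. Define
$$k^R=\varphi^R+\varphi^{R/2},\qquad g^R=(\varphi^R-\varphi^{R/2})g,\qquad g^\infty=(1-(\varphi^T)^2)g .$$
Then $g=\sum_{R\le T}k^Rg^R+g^\infty$. The functions $g^R,g^\infty$ have frequencies at most $4\mu$, and
$$\|g^R\|_2\lesssim R^{-a}\|g\|_{L^2_a},\qquad\|g^\infty\|_2\lesssim T^{-a}\|g\|_{L^2_a}.$$
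Let $V'=e^{it\langle D\rangle}g^R$ and $d=T/R$. We claim that
$$|e^{it\langle D\rangle}(k^Rg^R)(x)|^2\lesssim\mu^Cd^{-2}\int\langle(x-y)/d\rangle^{-2}|V'(t,y)|^2dy.\tag{3.9}$$

Up to a constant, $e^{it\langle D\rangle}(k^Rg^R)=s(x,D)V'$, where
$$s(x,\xi)=\chi(\xi/4\mu)\int e^{ix\cdot\zeta+it(\langle\xi+\zeta\rangle-\langle\xi\rangle)}\widehat{k^R}(\zeta)\,d\zeta.$$
By Plancherel and the dispersive estimate, the integral operator with kernel $e^{it\langle\xi+\zeta\rangle}\chi((\xi+\zeta)/16\mu)$ has $L^2$ norm $\lesssim\mu^C/T$. Inserting a smooth amplitude with bounded derivatives, supported in $|\xi|+|\zeta|\lesssim\mu$, costs a factor $\mu^C$; to see this, write the amplitude as a Fourier integral.

The difference $\nabla\langle\xi+\zeta\rangle-\nabla\langle\xi\rangle$ is a smooth matrix, with bounded derivatives, times $\zeta$. Also $\|\widehat{k^R}\|_2\lesssim R$ and $\|\zeta\widehat{k^R}\|_2\lesssim1$. Hence
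$$\|s(x,\cdot)\|_2\lesssim\mu^C/d,\qquad\|\nabla_\xi s(x,\cdot)\|_2\lesssim\mu^C.$$
Plancherel and Cauchy–Schwarz give (3.9). For $g^\infty$ the same bound holds with $d=1$ and without $k^R$, by frequency localization.

Now put $\mathsf e'=|\partial V'|^2+|V'|^2$ and
$$\mathcal D(t,s)=\int d^{-1}\langle(s-y\cdot e)/d\rangle^{-2}\mathsf e'(t,y)\,dy.$$
The flux of the conserved density $\mathsf e'$ is at most $\mathsf e'-|V'|^2$ in size. Moreover, $\partial V'$ is the convolution of $V'$ with a kernel $k$ satisfying $\|\langle x\rangle k\|_1\lesssim\mu$. So the part of $\mathcal D$ coming from $|V'|^2$ is at least $c_0\mu^{-2}\mathcal D$, for an absolute $c_0>0$. This fixes $c_0$.

It follows that $A=\int_{-\infty}^s\mathcal D\big/\int_{\mathbb R}\mathcal D$ belongs to $\mathcal A_\mu$. The denominator is constant in time and is $O(\mu^2\|g^R\|_2^2)$. By (3.9),
$$\|\psi\,e^{it\langle D\rangle}(k^Rg^R)\|_{2,2}\lesssim\mu^C(R/T)^{1/2}R^{-a}\|g\|_{L^2_a}[\![\psi]\!]_{\mu,e}.$$
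The term $g^\infty$ obeys this bound with $R=T$. The sum converges because $a>1/2$.

(3) Use the angular partition, (2) and (3.5). ∎

### 3.5 Two weighted estimates

**Lemma 3.** *For $U=e^{it|D|}f$ and $V=e^{it\langle D\rangle}g$,*
$$\|\varrho\,\tau_yU\,\tau_zV\|_{1,2}\lesssim T^{-b}(\langle y\rangle+\langle z\rangle)^b\big(\|f\|_{L^2_b}\|g\|_{H^C_a}+\|f\|_{H^2_a}\|g\|_{H^C_b}\big).$$

*Proof.* First let $y=z=0$. It suffices to treat $g$ with frequencies at most $2\mu$, with $L^2_a$ and $L^2_b$ norms of $g$ and a loss $\mu^C$. Let $R=c_2T\mu^{-2}$. Split $V=V^{in}+V^{out}$, where $V^{in}$ has profile $P_{\le16\mu}(1_{|x|\le R}g)$.

By (3.2), $[\![\varrho V^{out}]\!]\lesssim\mu R^{-b}\|g\|_{L^2_b}$. Lemma 1 and Hölder's inequality in time then bound $UV^{out}$ by the second term of the claim.

On $|x|\ge t-2R$, (3.8) gives $|\varrho V^{in}|\lesssim\mu^CT^{-3}\|g\|_2$, which suffices.

On $|x|\le t-2R$ we have $\varrho\lesssim1$, and we split $f$ at radius $R$. By Lemma 2(3), the outer part contributes $O(\mu^CR^{-b}\|f\|_{L^2_b}\|g\|_{L^2_a})$. By (3.7), the wave generated by the inner part is bounded in this region by a constant times
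$$T^{-1/2}R^{-3/2}\|1_{|x|\le R}f\|_1\lesssim\mu^CT^{-1-b}\|f\|_{L^2_b}.$$
Multiplying by $\|V^{in}\|_{1,2}\lesssim T\|g\|_2$ finishes this case.

In general, use $\varrho\lesssim\tau_y\varrho+(|y|/T)^b$. For the first term apply the case just proved to $\tau_{z-y}g$. For the second use $\|U\tau_{z-y}V\|_{1,2}\lesssim\|f\|_{H^2_a}\|g\|_{H^1}$, which follows from Lemma 1 and (3.2). ∎

**Lemma 4.** *Let $w,w'$ be real free waves whose profiles have $H^4_b$ norm at most $1$, and let $\mathcal Q=N_2(w,\partial w')$. Then*
$$\|\varrho\mathcal Q\|_{1,2}\lesssim T^{-1/4},\qquad\iint\varrho|\mathcal Q||\psi|\lesssim T^{-b-\eta/5}\big(\|\psi\|_{\infty,2}+[\![\psi]\!]\big).$$

*Proof.* Normalize the last bracket to be $1$. For $1\le R\le T$, split each profile into $f^{in}=\chi(x/R)f$ and $f^{out}=f-f^{in}$. Then
$$\|\langle x\rangle f^{in}\|_{H^4}+\|f^{in}\|_{W^{4,1}}\lesssim R^{1-b},\qquad\|\varrho\nabla^{\le4}f^{out}\|_2\lesssim R^{-b},\qquad\|f^{out}\|_{H^4_a}\lesssim R^{-\eta}.$$
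The expression $\mathcal Q$ is a sum of null forms in the two free waves $w$ and $\partial_\gamma w'$. If $w'$ has profile $f'$, then $\partial_\gamma w'$ has profile $i|D|f'$ or $\partial_jf'$. Lemma 1 can be applied with either wave as the coefficient.

Suppose first that both profiles are inner. Let $Z_j=t\partial_j+x_j\partial_t$ and $\Omega=x_1\partial_2-x_2\partial_1$. We have
$$\begin{aligned}tQ_{0j}(w,z)&=\partial_tw\,Z_jz-Z_jw\,\partial_tz,\\ tQ_0(w,z)&=\partial_tw\,(t\partial_t+x\cdot\nabla)z-Z_jw\,\partial_jz,\\ tQ_{12}(w,z)&=Z_1w\,\partial_2z-Z_2w\,\partial_1z-\partial_tw\,\Omega z.\end{aligned}$$
With $\Gamma$ ranging over these vector fields, it follows that
$$T|\mathcal Q|\lesssim|\partial w||\Gamma\partial w'|+|\partial^2w'||Zw|,\qquad\|\varrho(Zw,\Gamma\partial w')\|_{\infty,2}\lesssim R^{1-b}.\tag{3.10}$$
For the second bound, use $Z_jw=\operatorname{Re}e^{it|D|}(x_jf^{in})$, and apply (3.2) to the free wave $\Gamma w'$. Its initial gradient is $O(|x||\partial^2w'|+|\partial w'|)$. This is controlled because the commutator of $x_j$ with a homogeneous multiplier of degree one has degree zero.

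For the first estimate take $R=T^{1/2}$. By (3.10) and the $L^\infty$ bound in Lemma 1, the inner–inner term is $O(T^{-1/2}R^{1-b})$. If one wave is outer, use the other as the coefficient in Lemma 1. With (3.2) this gives $O(R^{-b})$. Both bounds equal $T^{-b/2}\le T^{-1/4}$.

For the second estimate take $R=T^{1-\eta/2}$. In (3.10), pair $\psi$ with $\partial w$ or $\partial^2w'$ using Lemma 1. The inner–inner term is then
$$O(T^{-1}R^{1-b})=O(T^{-b-\eta(1-b)/2}).$$
If one wave is outer, split the other again, at radius $T^{1/2}$.

- Pair the part outside $T^{1/2}$ with $\psi$ using Lemma 1. This gives $O(T^{-\eta/2}R^{-b})=O(T^{-b-\eta(1-b)/2})$.
- For the part inside $T^{1/2}$ we have $\|f^\sharp\|_1\lesssim T^{1/4}$; here we use that $|D|\langle D\rangle^{-2}$ has an integrable kernel. Apply (3.6), Cauchy–Schwarz in $(t,x)$ for each $y$, and (3.2). This gives $O(T^{-1/2}T^{1/4}R^{-b})$.

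Since $(1-b)/2>1/5$, the lemma follows. ∎

## 4. The energy estimate

Put $E(t)=\sum_{\lambda\ge2}\lambda^{2N}\|\Psi_\lambda(t)\|_2^2$.

**Proposition 5.** *Let $m$ be a sufficiently large absolute integer and $N\ge4$. Let $\phi$ solve (1.1) on $I$, with $\Psi\in C(I;H^N)$. Suppose $\Psi=e^{it\Lambda}\Theta^0+\mathcal R$, where $\Theta^0$ has frequencies at most $2T^{1/4}$, and*
$$\|\Theta^0\|_{S(H^m_a)}+T\|\mathcal R\|_{L^\infty W^{m,6}}+T^{1/2}\|\mathcal R\|_{\infty,2}\le\epsilon .$$
*If $\epsilon$ is small, then $E(t)\le E(T)+C_N\epsilon(E(T)+\epsilon^2)$ on $I$.*

*Proof.* Write $\epsilon_\mu=\epsilon\mu^{C-m}$, where $C$ may increase finitely many times. Lemmas 1 and 2(1), Sobolev embedding, (2.1) and the product rule give
$$\|(V_\mu,\partial\phi_\mu,\partial^2\phi_\mu)\|_{\infty,\infty}\lesssim\epsilon_\mu T^{-1/2},\qquad\|F_\mu\|_{\infty,\infty}\lesssim\epsilon_\mu T^{-1}.\tag{4.1}$$
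Fix a small absolute $c\ll c_0$. For $W$ with frequencies in the support of $P_\lambda$, define the translation-invariant norm
$$\|W\|_\lambda=\|(\partial W,MW)\|_{\infty,2}+[\![\mathcal TW]\!]+[\![MW]\!]+\frac{\|LW\|_{1,2}}{\lambda T^{1/2}}+\sup_{\mu,e}\mu^{-2}[\![\Pi_{\mu,e}\partial W]\!]_{\mu,e}.$$
The supremum is over unit vectors $e$ and dyadic $1\le\mu\le4\min(c\lambda,T^{1/4})$. It is zero if there is no such $\mu$.

**Step 1: bilinear bounds.** For $j=0,1$ and any translation $\tau$,
$$\begin{aligned}\|Q(\tau\partial^ju_\mu,W)\|_{1,2}+\big\||\tau\partial^{j+1}u_\mu||MW|\big\|_{1,2}&\lesssim\epsilon_\mu\|W\|_\lambda&&\text{for all }\mu,\\ \big\||\tau\partial^{j+1}v_\mu||\partial W|\big\|_{1,2}&\lesssim\epsilon_\mu\|W\|_\lambda&&\text{for }\mu\le4c\lambda.\end{aligned}\tag{4.2}$$
To see this, express the derivatives of $\phi_\mu$ through $\Psi_\mu$, using $\partial_t^2\phi=(\Delta-M)\phi+F$. The contributions of $\mathcal R$ and $F$ are $O(\epsilon_\mu/T)$ in $L^\infty$. The contribution of $\Theta^0$ vanishes for $\mu>4T^{1/4}$. Otherwise it is bounded by transferring Lemmas 1 and 2(2), with the angular partition applied to $\partial W$.

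Let $z=(u_\mu,0)$, or let $z=(0,v_\mu)$ with $\mu\le4c\lambda$. Then
$$\|\mathcal N(\tau\nabla^jz,W)\|_{1,2}\lesssim\epsilon_\mu\lambda\|W\|_\lambda,\qquad\|\mathcal N(W,z)\|_{1,2}\lesssim\epsilon_\mu\|W\|_\lambda.\tag{4.3}$$
The second bound is immediate from (4.2). For the first, in the wave case use (2.2) and $\Box W=LW-MW$. In the Klein–Gordon case use $|\partial^2W|\lesssim|\nabla\partial W|+|MW|+|LW|$; the first two terms are convolutions of $\partial W$ with kernels of norm $O(\lambda)$. In both cases (4.1) handles $LW$.

Put $h=\sum_{\mu\le c\lambda}\phi_\mu$. If $P$ is convolution with a kernel $k$, then
$$[P,\mathcal N(h,\cdot)]W=-\int_0^1\!\!\int k(y)\,\mathcal N(y\cdot\nabla\tau_{sy}h,\tau_yW)\,dy\,ds.$$
So for $W$ at frequency $\lambda'\in[\lambda/4,4\lambda]$,
$$\|[P,\mathcal N(h,\cdot)]W\|_{1,2}\lesssim\epsilon\lambda\||y|k\|_1\|W\|_{\lambda'}.\tag{4.4}$$

**Step 2: a linear estimate.** Suppose $\lambda\ge2$, $\|W\|_\lambda<\infty$ and $LW=\mathcal N(h,W)+J$. With $\mathcal E(t)=\|(\partial W,MW)(t)\|_2^2$, we claim
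$$|\mathcal E(t)-\mathcal E(T)|\lesssim\epsilon\|W\|_\lambda^2+\|J\|_{1,2}\|W\|_\lambda,\qquad\|W\|_\lambda\lesssim\mathcal E(T)^{1/2}+\|J\|_{1,2}.\tag{4.5}$$
Let $X$ be a constant unit vector field and $A$ a bounded Lipschitz weight. Since $\sigma$ and $H=H[h]$ are symmetric, integration by parts gives
$$\iint A\,XW\cdot\mathcal N(h,W)=\iint\Big(\tfrac12X(AH^{\beta\gamma})\,\sigma\partial_\beta W\cdot\partial_\gamma W-\partial_\beta(AH^{\beta\gamma})\,\sigma\partial_\gamma W\cdot XW\Big)+O(\epsilon\|W\|_\lambda^2).\tag{4.6}$$
For the wave part of the coefficient, direct expansion gives
$$\begin{aligned}H^{\beta\gamma}[(w,0)]\,\sigma\partial_\beta W\cdot\partial_\gamma W&=\sum_\gamma\big(Q_2^\gamma(w,W^u)\partial_\gamma W^v+Q_2^\gamma(w,W^v)\partial_\gamma W^u\big),\\ \partial_\beta H^{\beta\gamma}[(w,0)]\,\partial_\gamma W&=\tfrac12\sum_\gamma Q_2^\gamma(\partial_\gamma w,W)+O(|\Box w||\partial W|).\end{aligned}$$
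By (4.1) and (4.2), all terms in (4.6) where $A$ is not differentiated are $O(\epsilon\|W\|_\lambda^2)$. For the same reason,
$$\iint|H^{\beta\gamma}\sigma\partial_\beta W\cdot\partial_\gamma W|\lesssim\epsilon\|W\|_\lambda^2.\tag{4.7}$$

*Energy.* Taking $X=\partial_t$ and $A=1$ in (3.1) proves the first claim in (4.5).

*Cone flux.* Take $X=\partial_t$ and $A=A_y$. Then $\partial A=-\kappa_y\ell$ and $\ell\,\partial_tW=\partial W-(0,\mathcal T_yW)$. The terms of (4.6) containing $\partial A$ therefore equal
$$\tfrac12\kappa_yH^{\beta\gamma}\sigma\partial_\beta W\cdot\partial_\gamma W+O(\kappa_y|H||\mathcal T_yW||\partial W|).$$
Their integral is $O(\epsilon\|W\|_\lambda^2)$, by (4.7) and $|H|\lesssim\epsilon T^{-1/2}$. So (3.1) bounds $[\![\mathcal TW]\!]^2+[\![MW]\!]^2$ by a constant times
$$\mathcal E(T)+\epsilon\|W\|_\lambda^2+\|J\|_{1,2}\|W\|_\lambda.\tag{4.8}$$

*Timelike flux.* Let $W'=\Pi_{\mu,e}W$. By (4.4), applied to $\Pi_{\mu,e}$ localized to $|\xi|\sim\lambda$, we have $LW'=\mathcal N(h,W')+J'$ with
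$$\|J'\|_{1,2}\lesssim\|J\|_{1,2}+\epsilon\mu\|W\|_\lambda .$$
Apply (3.4) and (4.6) to $W'$. The functions $\partial_2W'$ and $W'$ are convolutions of $\partial_1W'$ with kernels of norms $O(c_1/\mu)$ and $O(1/\lambda)=O(c/\mu)$. So the first term on the right of (3.4) is absorbed.

The terms containing $\partial A$ are $O(\epsilon T^{-1/2}[\![\partial W']\!]_{\mu,e}^2)$. They are absorbed because $\mu^2\le16T^{1/2}$. Thus $\mu^{-3}[\![\partial W']\!]_{\mu,e}^2$ is also bounded by a constant times (4.8).

Finally, (4.3) gives $\lambda^{-1}\|LW\|_{1,2}\lesssim\epsilon\|W\|_\lambda+\|J\|_{1,2}$. Adding these bounds and absorbing proves (4.5).

**Step 3: the equation for $\phi_\lambda$.** Put
$$a_\lambda=\|\phi_\lambda\|_\lambda,\qquad\Sigma_\lambda=\sum_{\nu>c\lambda}a_\nu,\qquad\phi^>=\phi-h,\qquad\phi'=\sum_{\lambda/4\le\nu\le4\lambda}\phi_\nu .$$
For $\lambda\ge2$,
$$L\phi_\lambda-\mathcal N(h,\phi_\lambda)=[P_\lambda,\mathcal N(h,\cdot)]\phi'+P_\lambda\mathcal N(\phi',h)+P_\lambda\mathcal N(\phi^>,\phi^>).$$
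In the last term only frequencies $\nu\sim\nu'\gtrsim\lambda$ interact, with constants depending on $c$. By (4.3) and (4.4), the right side is $O(\epsilon\Sigma_\lambda)$ in $L^1L^2$, except for the term $(P_\lambda N_1(v^>,\partial v^>),0)$.

To remove it, let $\Box\psi=P_\lambda N_1(v^>,\partial v^>)$ with zero data at $T$. We show that
$$\|(\psi,0)\|_\lambda\lesssim\epsilon\lambda^{-1}\Sigma_\lambda.\tag{4.9}$$
Let $d_\lambda=\sum_{\nu>c\lambda}\epsilon_\nu a_\nu$. By (4.1), $\|\Box\psi\|_{1,2}\lesssim T^{1/2}d_\lambda$. Replacing $\partial_t^2v^>$ by $(\Delta-1)v^>$ changes $\Box\psi$ by $O(d_\lambda)$ in $L^1L^2$.

What remains is a sum of bilinear multipliers in $V_\nu,V_{\nu'}$ and their conjugates. Divide each symbol by $i\Phi$, where $\zeta$ is the output frequency and $\Phi=\pm\langle\xi\rangle\pm\langle\zeta-\xi\rangle-|\zeta|$, with a minus sign for each conjugated input. Since $|\zeta|\ge1$, (2.3) gives $|\Phi|\gtrsim\nu^{-2}$. So the new operators have kernels of $L^1$ norm $O(\nu^C)$.

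Call their sum $\mathcal B$. By (4.1),
$$T^{1/2}\|\mathcal B\|_{\infty,2}+\big\|(\partial_t-i|D|)\big((\partial_t+i|D|)\psi-\mathcal B\big)\big\|_{1,2}\lesssim d_\lambda.$$
Hence $(\partial_t+i|D|)\psi-\mathcal B$ has a profile of $S(L^2)$ norm $O(d_\lambda)$. Apply (3.2) and (3.5) to this part. For $\mathcal B$, use (3.3) and $[\![\cdot]\!]\le T^{1/2}\|\cdot\|_{\infty,2}$. We obtain $\|(\psi,0)\|_\lambda\lesssim\lambda^{1/2}d_\lambda$, which gives (4.9) for large $m$.

**Step 4: summation.** Apply (4.5) to $W=\phi_\lambda-(\psi,0)$. By (4.3) and (4.9), its source satisfies $\|J\|_{1,2}\lesssim\epsilon\Sigma_\lambda$. Therefore, for $\lambda\ge2$,
$$a_\lambda\lesssim\|\Psi_\lambda(T)\|_2+\epsilon\Sigma_\lambda,\qquad\|\Psi_\lambda(t)\|_2^2\le\|\Psi_\lambda(T)\|_2^2+C\epsilon\Sigma_\lambda^2.$$
Also $a_1\lesssim\epsilon$, directly from the hypothesis, (3.2) and $\|F\|_{\infty,2}\lesssim\epsilon^2T^{-1/2}$.

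Let $w_\lambda=\lambda\min(\lambda,n)^{N-1}$. Then $\sum w_\lambda^2a_\lambda^2$ is finite by (3.3). Since $w_\lambda\lesssim(\lambda/\nu)w_\nu$ for $\nu>c\lambda$, Schur's test gives $\sum w_\lambda^2\Sigma_\lambda^2\lesssim\sum w_\lambda^2a_\lambda^2$, uniformly in $n$. Absorbing and letting $n\to\infty$ yields $\sum\lambda^{2N}\Sigma_\lambda^2\lesssim E(T)+\epsilon^2$. Summing the second inequality proves the proposition. ∎

## 5. Proof of the Theorem

On $I$ put $K=T^\delta$, and let a subscript $\flat$ denote $P_{\le K}$. Write $X\lessapprox Y$ for $X\lesssim K^CY$, where $C$ may now depend on $m$. We choose $\delta$ so small that $K^C\le T^p$ for all the finitely many exponents $C$ that occur. Note that $\log(2+T)\lesssim K$.

### 5.1 A normal form for $N_1$

Call a bilinear operator $(\psi,\psi')\mapsto\iint k(y,z)\,\tau_y\psi\,\tau_z\psi'\,dy\,dz$ *admissible* if
$$\iint|k|\,\varpi\,dy\,dz\lessapprox1,\qquad\varpi(y,z)=\big(1+T^{-7/8}(|y|+|z|)\big)^b.$$
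We also allow finite sums and conjugation of the inputs.

**Lemma 6.** *There are real-bilinear operators $B$ and $G_0$ such that*
$$(\partial_t-i\Lambda)B(\Psi_\flat,\Psi_\flat)=(G_1-G_0)(\Psi_\flat,\Psi_\flat)+B(F_\flat,\Psi_\flat)+B(\Psi_\flat,F_\flat).\tag{5.1}$$
*Their $u$-components have two Klein–Gordon inputs, and their $v$-components have one input of each type. The operators $B$ and $T^{7/8}G_0$ are admissible. So is $n(D)(1-P_{\le T^{-7/8}})B^u$, for $n$ smooth away from $0$ and homogeneous of degree $0$ or $1$.*

*Proof.* Expand $G_1$ in $U,\bar U,V,\bar V$. Let $\zeta$ be the wave frequency, which is the output frequency in $G_1^u$ and an input frequency in $G_1^v$. Let $\xi$ be the frequency of the first input. Cut off smoothly to $|\xi|,|\zeta|\lesssim K$. The phases are, respectively,
$$\Phi=\iota_1\langle\xi\rangle+\iota_2\langle\zeta-\xi\rangle-|\zeta|,\qquad\Phi=\iota_1\langle\xi\rangle+\iota_2|\zeta|-\langle\xi+\zeta\rangle,\qquad\iota_j=\pm1 .$$
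Say that a symbol $s$ has *order $q$* if $|\nabla_\zeta^i\nabla_\xi^js|\lessapprox|\zeta|^{q-i}$ for $i,j\le10$. By (2.3), and because $\langle\xi\pm\zeta\rangle-\langle\xi\rangle$ vanishes at $\zeta=0$,
$$|\Phi|\gtrsim K^{-2}|\zeta|,\qquad|\nabla_\zeta^i\nabla_\xi^j\Phi|\lessapprox|\zeta|^{-i}|\Phi|.$$

The symbols in $G_1^v$ have order $1$, since $u$ carries two derivatives. The symbols in $G_1^u$ with $\iota_1=-\iota_2$ also have order $1$ after symmetrization. Indeed, a symmetric homogeneous cubic polynomial in two space-time frequencies $X,X'$ vanishes when $X'=-X$, which is the case at $\zeta=0$. For all these symbols $s$, put $s\chi(T^{7/8}\zeta)$ into $G_0$. Put $s(1-\chi(T^{7/8}\zeta))/(i\Phi)$, which has order $0$, into $B$.

In the remaining terms $|\Phi|\gtrsim K^{-1}$, and we put all of $s/(i\Phi)$ into $B$. This is a smooth function of $(\xi,\zeta,|\zeta|)$, so it is the sum of a smooth symbol and a symbol of order $1$. Now (5.1) holds.

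A symbol of order $q$, localized to $|\zeta|\sim\lambda\in2^{\mathbb Z}$, has a kernel with
$$\iint|k|\varpi\lessapprox\lambda^q(1+T^{-7/8}/\lambda)^b,$$
by integration by parts. Since $b<1$, summing over the relevant $\lambda$ proves all the admissibility claims. ∎

Below, $B$ and $G_0$ without arguments are evaluated at $(\Psi_\flat,\Psi_\flat)$. Put
$$\tilde\Psi=\Psi-B,\qquad\tilde\Theta=(\tilde f,\tilde g)=e^{-it\Lambda}\tilde\Psi .$$

### 5.2 The bootstrap

The solution exists on $[0,1]$ with $\mathcal H^N$ norm $O(\varepsilon)$. Since $|F|\lesssim|\partial\phi||\partial^2\phi|$, identity (3.1) with weights $\min(\langle x\rangle,n)^{2b}$ shows that the $L^2_b$ norm of $\Psi$ stays finite while the solution exists. It is $O(\varepsilon)$ on $[0,1]$. In particular $\partial_t\Theta$ is locally bounded in $L^2_b$.

By Hölder's inequality,
$$\|P_\lambda k\|_{H^m_a}\lesssim\lambda^m\|k\|_{L^2_b}^{a/b}\big(\lambda^{-N}\|k\|_{H^N}\big)^{1-a/b}.\tag{5.2}$$
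For large $N$ it follows that $\Theta$ is continuous in $H^m_a$, and that $\|\Theta(1)\|_{H^m_a}\lesssim\varepsilon$.

Let $\varepsilon_1=C_0\varepsilon$ with $C_0$ large. Assume on $[1,t_*]$ that
$$t^{-1}\|\Theta\|_{H^N}+\|\Theta\|_{H^m_a}+t^{-p}\|f\|_{L^2_b}+\|g\|_{L^2_b}\le\varepsilon_1.\tag{5.3}$$
Assume also that on each $I=[T,\min(2T,t_*)]$,
$$T^{-p}\|\varrho(\tilde f-\tilde f(T))\|_{S(L^2)}+T^p\|\varrho(\tilde g-\tilde g(T))\|_{S(L^2)}\le\varepsilon_1T^{-b}.\tag{5.4}$$
By (2.4), these quantities depend continuously on $t_*$. By the continuation criterion, global existence follows once we improve both bounds by a factor of two. Implicit constants below do not depend on $C_0$.

**Step 1: fixed-time bounds.** Let $\mathbf U$ denote any $n(D)U_\flat$ or its conjugate, with $n$ as in Lemma 6. Let $\mathbf V$ denote any $n(D)V_\flat$ or its conjugate, with $n$ a smooth symbol of class $S^1$. Lemmas 1 and 2(1), with (5.3), give
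$$\|\varrho\mathbf U\|_2+\|\varrho\mathbf V\|_2\lessapprox\varepsilon_1,\qquad\|\mathbf U\|_\infty\lessapprox\varepsilon_1T^{-1/2},\qquad\|\varrho\mathbf V\|_6+\|\mathbf V\|_\infty\lessapprox\varepsilon_1T^{-b}.$$
By interpolation, both have $L^3$ norm $\lessapprox\varepsilon_1T^{-1/6}$. Hölder's inequality gives
$$\|\varrho\mathbf V\mathbf V\|_2+\|\varrho B\|_2+T^{7/8}\|\varrho G_0\|_2\lessapprox\varepsilon_1^2T^{-b-1/6},\qquad\|B\|_6\lessapprox\varepsilon_1^2T^{-b-1/2}.\tag{5.5}$$
For large $N$ we also have
$$\|\Psi-\Psi_\flat\|_{H^{m+3}}\lesssim\varepsilon_1T^{-4}.\tag{5.6}$$

**Step 2: the energy.** Define
$$\|(f,g)\|_{\mathcal X}^2=\|(f,g)\|_{H^m_a}^2+T^{-2p}\|f\|_{L^2_b}^2+\|g\|_{L^2_b}^2 .$$
For any $k$,
$$\|k_\flat\|_{\mathcal X}\lesssim K^mT^a\|\varrho k\|_2+T^{b-p}\|\varrho k^u\|_2+T^b\|\varrho k^v\|_2 .$$
Write $\tilde\Theta=\Theta(T)-e^{-iT\Lambda}B(T)+(\tilde\Theta-\tilde\Theta(T))$. Then (5.3)–(5.5) give
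$$\|\tilde\Theta_\flat\|_{S(\mathcal X)}\lesssim\varepsilon_1,\tag{5.7}$$
with a representation by profiles of frequency at most $2K$.

By (5.5)–(5.7), Proposition 5 applies with $\Theta^0=\tilde\Theta_\flat$, $\mathcal R=B_\flat+\Psi-\Psi_\flat$ and $\epsilon\sim\varepsilon_1$. Iterating over the dyadic intervals,
$$E(t)+\varepsilon_1^2\le(2t)^{C\varepsilon_1}(E(1)+\varepsilon_1^2).\tag{5.8}$$
Since $(2t)^s-1\le2st$ for $0\le s\le1$, this implies $E(t)\lesssim(\varepsilon^2+\varepsilon_1^3)t$.

**Step 3: quadratic terms with a wave factor.** Put $\|\psi\|_Y=\|\varrho\psi\|_{1,2}$. We claim
$$\|\tau_y\mathbf U\,\tau_z\mathbf V\|_Y\lesssim\varepsilon_1^2T^{-1/20}\varpi(y,z),\qquad\|G_2^v(\Psi_\flat,\Psi_\flat)\|_Y\lesssim\varepsilon_1^2T^{-1/20}.\tag{5.9}$$
With $\tilde\Psi$ in place of $\Psi$, transfer Lemmas 3 and 4 using (5.7). The two norms are then $\lessapprox\varepsilon_1^2T^{p-b/8}\varpi$ and $\lessapprox\varepsilon_1^2T^{2p-1/4}$.

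Each term in the difference has a factor $B$, and its other factor is $\lessapprox\varepsilon_1T^{-1/2}$ in $L^\infty$. By (5.5) such a term is $\lessapprox\varepsilon_1^2T^{-1/6}$ in $Y$, times $\varpi$ in the translated case. This proves (5.9).

Put the factor $\Psi-\Psi_\flat$ in $L^\infty$ and the weight on the other factor. Then (5.6) gives
$$\|G(\Psi,\Psi)-G(\Psi_\flat,\Psi_\flat)\|_Y\lessapprox\varepsilon_1^2T^{-3}.\tag{5.10}$$
Here we write the difference as $G(\Psi,\Psi-\Psi_\flat)+G(\Psi-\Psi_\flat,\Psi_\flat)$, so no weighted derivative of $\Psi$ is needed.

Call a term *good* if its $Y$ norm is $\lessapprox\varepsilon_1^2T^{-1/20}$. By (5.9) and (5.10), $B^v$ and $G^v(\Psi,\Psi)$ are good, and $G^u(\Psi,\Psi)$ is a sum of products $\mathbf V\mathbf V$ and good terms. Since $|H^{00}|\lesssim\varepsilon_1T^{-1/2}$, (5.5) shows that $H^{00}\mathbf V\mathbf V$ is good. Solving (2.1) for $F$, we conclude that
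$$F^v\text{ is good},\qquad F^u=\textstyle\sum\mathbf V\mathbf V+\text{good}.\tag{5.11}$$

**Step 4: the error terms.** By (2.1) and (5.1),
$$(\partial_t-i\Lambda)\tilde\Psi=G_2(\tilde\Psi_\flat,\tilde\Psi_\flat)+\mathrm{Err},$$
where
$$\begin{aligned}\mathrm{Err}={}&G(\Psi,\Psi)-G(\Psi_\flat,\Psi_\flat)+G_0-G_2(B_\flat,B_\flat)\\&+H^{00}\sigma F-B(F_\flat,\Psi_\flat)-B(\Psi_\flat,F_\flat)+G_2(B_\flat,\Psi_\flat)+G_2(\Psi_\flat,B_\flat).\end{aligned}$$
We claim that
$$\|\mathrm{Err}\|_Y\lessapprox\varepsilon_1^2T^{-b-\eta}.\tag{5.12}$$
By (5.5) and (5.10), the first line is $\lessapprox\varepsilon_1^2T^{-b-1/24}$. The same bound holds for the contribution of $P_{\le T^{-7/8}}B^u$ to the last two terms, because
$$\|n(D)P_{\le T^{-7/8}}B^u\|_\infty\lesssim T^{-7/8}\|B^u\|_2 .$$

In the remaining terms, expand $F$ by (5.11) and $B$ by Lemma 6. Write $H^{00}$ as a sum of factors $\mathbf U$, $\mathbf V$ and a part that is negligible by (5.6). Each resulting term is an integral of products of translates, against kernels with the moments required by (5.9). The products are of two types.

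- A factor that is $\lessapprox\varepsilon_1T^{-1/2}$ in $L^\infty$, times a good term. This includes $\mathbf V\cdot\mathbf U\mathbf V$. The $Y$ norm is $\lessapprox\varepsilon_1^3T^{-1/2-1/20}$, which suffices because $3\eta<1/20$.
- Three factors $\mathbf V$. Putting each in $L^6$ gives $\lessapprox\varepsilon_1^3T^{1-3b}=\varepsilon_1^3T^{-b-4\eta}$.

This proves (5.12).

**Step 5: the main terms.** In $G_2^u$ the wave factor carries only a multiplier of degree zero. So Lemma 3 and (5.7) give, for large $m$,
$$\|G_2^u(\tilde\Psi_\flat,\tilde\Psi_\flat)\|_Y\lesssim\varepsilon_1^2T^{-b}(T^p+K^C)\lesssim\varepsilon_1^2T^{p-b}.$$
No factor $K^C$ multiplies $T^p$ here, because Lemma 3 uses $\|f\|_{L^2_b}$ without derivatives. This is the reason for giving $f$ and $g$ different rates in (5.3).

For $G_2^v$ we use (2.5) and duality. Let $\|\varrho^{-1}z_0\|_2\le1$ and $z=e^{it\langle D\rangle}P_{\le4K}z_0$. By (3.2), $\|\varrho^{-1}z\|_{\infty,2}+[\![\varrho^{-1}z]\!]\lesssim K$. Lemma 4 and (5.7) therefore give
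$$\sup_\theta\Big\|\varrho\int_Ie^{-i\theta t}e^{-it\langle D\rangle}G_2^v(\tilde\Psi_\flat,\tilde\Psi_\flat)\,dt\Big\|_2\lessapprox\varepsilon_1^2T^{2p-b-\eta/5}=\varepsilon_1^2T^{-b-4p}.$$
Step 1 gives $\|\varrho G_2^v(\tilde\Psi_\flat,\tilde\Psi_\flat)\|_{2,2}\lessapprox\varepsilon_1^2$, which controls the last term in (2.5).

Together with (2.4) and (5.12), these bounds show that the left side of (5.4) is $O(\varepsilon_1^2T^{-b})$. This improves (5.4).

**Step 6: closing the bootstrap.** Let $k=\Theta(t)-\Theta(T)$ for $t\in I$. Step 5 and (5.5) give
$$\|\varrho k^u\|_2\lesssim\varepsilon_1^2T^{p-b},\qquad\|\varrho k^v\|_2\lesssim\varepsilon_1^2T^{-p-b}.\tag{5.13}$$
Hence
$$\|k^u\|_{L^2_b}\lesssim\varepsilon_1^2T^p,\qquad\|k^v\|_{L^2_b}\lesssim\varepsilon_1^2T^{-p},\qquad\|k_\flat\|_{H^m_a}\lesssim\varepsilon_1^2K^mT^{p-\eta}\le\varepsilon_1^2T^{-p}.$$
Since $a/b>1/2$, (5.2) gives $\|k-k_\flat\|_{H^m_a}\lesssim\varepsilon_1^{3/2}T^{-1}$ for large $N$.

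Sum these bounds over dyadic times and use Step 2. The left side of (5.3) is then $O(\varepsilon+\varepsilon_1^{3/2})$. This is at most $\varepsilon_1/2$ if $C_0$ is large and $\varepsilon$ is small. The bootstrap closes, and the solution is global. Uniqueness is part of the local theory.

### 5.3 Decay and scattering

The $\mathcal H^N$ bound follows from (5.8) and (5.3). The pointwise bounds follow from $\|\Theta(t)\|_{H^m_a}\lesssim\varepsilon$ and Lemmas 1 and 2(1).

By (5.13), $\Theta(t)$ converges in $L^2$ to a limit $\Theta_+$, at rate $O(\varepsilon^2t^{p-b})=O(\varepsilon^2t^{-1/2})$. Interpolating (5.13) with (5.8) gives
$$\|\Theta(t)-\Theta(T)\|_{H^{N-1}}\lesssim\varepsilon T^{C\varepsilon-1/(2N)},\qquad T\le t\le2T .$$
For small $\varepsilon$ this is summable over dyadic $T$. So $\Theta$ is $O(\varepsilon)$ in $H^{N-1}$ and converges there. The free solution with profile $\Theta_+$ has the stated properties. ∎
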